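\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hu}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\Proj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

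\title{Jets and sparsity of rational points\\ on Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_1(\eta)$ be the torsion level cover of a Hilbert modular variety of dimension $n$. Memariansorkhabi proved that its points over a number field $K$, ordered by log-canonical height, have growth exponent at most $\sqrt5\,[K:\Q]\,n(n+3)\,|\Nm(\eta)|^{-1/(2n)}$. We give an elementary proof, which also replaces $n(n+3)$ by $4n$.

The maximum principle and Poincar\'e series show that modular forms generate jets of high order at all but finitely many points. A count of polynomial functions modulo prime powers turns this into the bound on rational points. The proof needs no Hodge theory, no volume estimates for subvarieties and no covering theorem from the determinant method.
\end{abstract}

\maketitle

\section*{Introduction}

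By the theorems of Mazur \cite{Maz} and Merel \cite{Mer}, an elliptic curve over a given number field $K$ cannot have a $K$-rational torsion point of arbitrarily large order. Equivalently, the modular curves classifying such points have no $K$-points outside the cusps once the level is large. The same is expected for abelian varieties of any fixed dimension. As a first step, one can ask how fast the rational points of the corresponding moduli spaces can grow.

We consider abelian varieties with real multiplication by the integers $\cO_F$ of a totally real field $F$ of degree $n$ and discriminant $\Delta_F$. Marking a torsion point with annihilator $\eta\subset\cO_F$ gives the Hilbert modular variety $X_1(\eta)$. Write $L$ for its log-canonical bundle and $H_L$ for the associated absolute multiplicative height (see Sections~\ref{setup} and~\ref{sparsity}), and put
\[
N_{\eta,K}(B)=\#\{x\in X_1(\eta)(K):H_L(x)\le B\}.
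\]
Our aim is a short proof of the sparsity theorem of Memariansorkhabi \cite[Theorem~C]{Mem26}, in the following sharper form.

\begin{intro}[Theorem \ref{main}]\label{A}
Let $\eta$ be prime to $\Delta_F$, with $|\Nm(\eta)|>4^n$. Then, for every number field $K$,
\[
\limsup_{B\to\infty}\frac{\log\max\{1,N_{\eta,K}(B)\}}{\log B}
\le\frac{2n[K:\Q]}{\mu},
\qquad
\mu:=\sqrt{1+\tfrac14|\Nm(\eta)|^{1/n}}-1 .
\]
If $|\Nm(\eta)|\ge5^n$, then
\[
\frac{2n[K:\Q]}{\mu}
\le\frac{4\sqrt5\,[K:\Q]\,n}{|\Nm(\eta)|^{1/(2n)}}
\le\frac{\sqrt5\,[K:\Q]\,n(n+3)}{|\Nm(\eta)|^{1/(2n)}} .
\]
\end{intro}

The last expression is the exponent in \cite{Mem26}. The proof has a geometric half and an arithmetic half, both phrased in terms of jets. A space of sections of a line bundle $A$ \emph{generates $s$-jets} at a point $x$ if it surjects onto $A\otimes\cO_x/\mathfrak m_x^{s+1}$.

\begin{intro}[Theorem \ref{jets}]\label{B}
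Let $|\Nm(\eta)|>4^n$ and $0<\tau<\mu$. For $k$ sufficiently large and divisible, the sections of $kL$ generate $\lfloor\tau k\rfloor$-jets at all but finitely many points of $X_1(\eta)$.
\end{intro}

\begin{intro}[Theorem \ref{count}]\label{C}
Let $Y\subset\Proj^N_K$ be a closed subvariety of dimension $n$, and let $s\ge1$ and $\epsilon>0$. The number of $K$-points of $Y$ of height at most $B$ at which the linear forms generate $s$-jets is $O(B^{2n[K:\Q]/s+\epsilon})$.
\end{intro}

\begin{remark*}[\textbf{What is assumed}]
The existence of the Baily--Borel compactification and of its polarized model over $\Q$ is needed to state Theorem~\ref{A}, and we take it as given. Beyond that we use only textbook facts, such as Minkowski's theorem, Bertrand's postulate and Noether normalization. No result of \cite{Mem26} is used.
\end{remark*}

\subsection*{Previous results and comparison}
\begin{enumerate}[leftmargin=*]
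\item \textbf{The thick part.}
The idea that every subvariety must meet a region of large injectivity radius is due to Memariansorkhabi \cite{Mem23,Mem26}, and our radius is the one found in \cite{Mem26}. There the region is the complement of a system of horoballs. The proof uses the cusp estimates of Bakker--Tsimerman \cite{BT} and the Andr\'e--Deligne semisimplicity theorem for variations of Hodge structure. We keep the idea from \cite{BT} of bounding displacements by a congruence on traces. Applied also to a product of two elements, it reduces the statement to the maximum principle on a curve.

\item \textbf{Jets versus volumes.}
In \cite{Mem26}, the volume inequality of Hwang--To \cite{HT02} and Mumford's theory of good metrics convert the injectivity radius into a degree bound for all subvarieties. We construct sections directly instead. For compact quotients, it is known that the injectivity radius controls Seshadri constants, and hence jets \cite{HT00}; see also \cite{Wu}, which studies Poincar\'e series by $L^2$ methods. Our argument is a version for jets of Mui\'c's $L^1$ criterion for the non-vanishing of Poincar\'e series \cite{Mui,Zun}. It recovers the degree bound of \cite{Mem26} (Remark~\ref{degree}). We do not revisit the separate results of that paper on canonical volumes.

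\item \textbf{Counting rational points.}
The count in \cite{Mem26} is quoted from Brunebarbe--Maculan \cite{BM}. Following Ellenberg--Lawrence--Venkatesh \cite{ELV}, they cut by auxiliary hypersurfaces and induct on the dimension. This requires the determinant method \cite{BP,HB,Bro} in a form that is uniform over all subvarieties of bounded degree. From Heath-Brown \cite{HB} we borrow the sorting of points modulo one of several large primes, and the comparison of the size of a determinant with its divisibility. With jets available, each residue class contains a bounded number of points. The hypersurfaces, the induction and the uniformity are then unnecessary, and this is also why the exponent improves. A bound similar in shape to Theorem~\ref{C}, under a positivity hypothesis along the diagonal of $Y\times Y$, is due to Tanimoto \cite{Tan}; Garcia-Fritz and Pasten \cite{GP} build on it for compact ball quotients.
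\end{enumerate}

\subsection*{Strategy of proofs}
Theorem~\ref{B}: The elements of the group that move a given point a short distance are unipotent and fix a common cusp. This yields a bounded, strictly plurisubharmonic function on the thin part, which therefore contains no algebraic curve. At a thick point, a polynomial of degree at most $\tau k$ has almost all of its weighted mass in an embedded polydisc, so it is close to its Poincar\'e series there. Hence the Zariski closed set where jets are not generated lies in the thin part, and is finite.

Theorem~\ref{C}: On a set of points that are congruent modulo $p$, every polynomial function agrees modulo $p^{sk}$ with one of degree at most $k$. If the heights are somewhat smaller than $p^{s/2}$, this forces the Hilbert function of the set to grow sublinearly. That is possible only for a set of bounded size.

\section{Hilbert modular varieties}\label{setup}

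\subsection{The group}
For a nonzero fractional ideal $\mathfrak a$ of $F$ and a nonzero ideal $\eta\subset\cO_F$, let
\[
\Gamma=\Gamma_1(\eta)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(F):
a\in1+\eta,\ b\in\mathfrak a^{-1},\ c\in\eta\mathfrak a,\ d\in\cO_F\right\}.
\]
An element $\gamma\in\SL_2(F)$ acts on $\Hu^n$ through its $n$ real conjugates $\gamma_1,\dots,\gamma_n$, and $X=X_1(\eta)$ is the quotient $\Gamma\backslash\Hu^n$. We assume throughout that $|\Nm(\eta)|>4^n$, and define $T$, $r$ and $\mu$ by
\[
T=|\Nm(\eta)|^{1/(2n)}>2,\qquad 2\sinh r=T,\qquad \mu=\cosh r-1 .
\]
This agrees with the value of $\mu$ in Theorem~\ref{A}.

The level enters through two observations. First, $ad-bc=1$ gives $d\equiv1\pmod\eta$, so
\begin{equation}\label{trace}
\tr\gamma\equiv2\pmod\eta\qquad(\gamma\in\Gamma).
\end{equation}
Second, a nonzero element of $\eta$ has norm at least $T^{2n}$ in absolute value, so
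\begin{equation}\label{small}
\text{if all conjugates of $\xi\in\eta$ lie in $(-T^2,T^2)$, then $\xi=0$.}
\end{equation}

\subsection{Short elements}
Let $\dist$ be the distance on $\Hu$ for the metric of curvature $-1$. For $g\in\SL_2(\R)$ and $z\in\Hu$, put
\[
u(g,z)=2\sinh\bigl(\tfrac12\dist(z,gz)\bigr).
\]
When $g$ is the translation by $\lambda$, this equals $|\lambda|/\operatorname{Im}z$.

\begin{definition}
An element $\gamma\in\Gamma\setminus\{1\}$ is \emph{short} at $z\in\Hu^n$ if $u(\gamma_j,z_j)<T$ for all $j$, that is, if $\max_j\dist(z_j,\gamma_jz_j)<2r$. The point $z$ and its image in $X$ are \emph{thin} if some element is short at $z$, and \emph{thick} otherwise.
\end{definition}

\begin{lemma}\label{short}
The elements that are short at a given point are unipotent, and they all have the same fixed point in $\Proj^1(F)$.
\end{lemma}

\begin{proof}
For $g,g'\in\SL_2(\R)$ and $z\in\Hu$ we claim that
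\begin{align}
(\tr g)^2-4&\le u(g,z)^2,\label{one}\\
\bigl|\tr\bigl((g-1)(g'-1)\bigr)\bigr|&\le u(g,z)\,u(g',z)\qquad\text{if }\tr g=\tr g'=2.\label{two}
\end{align}
After conjugation we may take $z=i$. If $g$ has entries $a,b,c,d$, then $2\cosh\dist(i,gi)=a^2+b^2+c^2+d^2$, so
\[
u(g,i)^2=a^2+b^2+c^2+d^2-2=(a-d)^2+(b+c)^2 .
\]
This is at least $(a-d)^2+4bc=(\tr g)^2-4$, which is \eqref{one}. When $\tr g=2$, it is the sum of the squares of the entries of $g-1$, and \eqref{two} is the Cauchy--Schwarz inequality.

Let $\gamma$ be short at $z\in\Hu^n$. By \eqref{trace} and \eqref{one}, $(\tr\gamma)^2-4$ lies in $\eta$ and has all its conjugates in $[-4,T^2)$. By \eqref{small} it vanishes. Since \eqref{small} also gives $4\notin\eta$, the trace cannot be $-2$. Thus $\gamma$ is unipotent.

Let $\gamma'$ also be short at $z$. Then $\tr((\gamma-1)(\gamma'-1))=\tr(\gamma\gamma')-2$ lies in $\eta$, and it vanishes by \eqref{two} and \eqref{small}. Choose a basis of $F^2$ in which $\gamma=\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ with $\lambda\ne0$. This trace is then $\lambda$ times the lower left entry of $\gamma'$. So $\gamma'$ is upper triangular as well.
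\end{proof}

A nontrivial unipotent element fixes no point of $\Hu^n$. The lemma therefore shows that $\Gamma$ acts freely, and $X$ is smooth.

\subsection{The log-canonical bundle}\label{bundle}
The Baily--Borel compactification $X^*$ is a normal projective variety, and $X^*\setminus X$ is finite \cite{BB}. Let $\pi:\overline X\to X^*$ be a smooth toroidal compactification with boundary $D$, and let $L=K_{\overline X}+D$. We fix $e\ge1$ and a very ample line bundle $A$ on $X^*$ with $\pi^*A\simeq eL$. For a multiple $k\ge2$ of $e$, put $A_k=A^{\otimes k/e}$. Then $A_k|_X\simeq K_X^{\otimes k}$.

\begin{lemma}\label{extend}
A holomorphic section of $K_X^{\otimes k}$ whose hyperbolic norm is integrable over $X$ extends to an algebraic section of $A_k$ on $X^*$.
\end{lemma}

\begin{proof}
By GAGA, a holomorphic extension suffices. For $n\ge2$ it exists because $X^*$ is normal and $X^*\setminus X$ has codimension at least two. For $n=1$ we have $X^*=\overline X$. Near a cusp, write the section as $g(z)\,dz^k$ with $g=\sum_m a_m\exp(2\pi imz)$; here $dz^k$ generates $kL$ at the cusp. Integrability says that $\int_{y_0}^\infty\!\int_0^1|g|\,y^{k-2}\,dx\,dy<\infty$. Since $\int_0^1|g|\,dx\ge|a_m|\exp(-2\pi my)$, we get $a_m=0$ for $m\le0$.
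\end{proof}

\section{Jet estimates}

We show in Proposition~\ref{thick} that every curve contains a thick point, and in Proposition~\ref{poincare} that Poincar\'e series generate jets at thick points. Theorem~\ref{jets} combines the two.

\begin{proposition}\label{thick}
Every irreducible algebraic curve $C\subset X$ contains a thick point.
\end{proposition}

\begin{proof}
For a thin point $z\in\Hu^n$, let $c(z)\in\Proj^1(F)$ be the fixed point given by Lemma~\ref{short}. An element that is short at $z$ is short at all nearby points. Hence the thin points form an open set, on which $c$ is locally constant. Moreover $c(\gamma z)=\gamma c(z)$ for $\gamma\in\Gamma$. On this open set define
\[
\phi(z)=\inf\Bigl\{\prod_{j=1}^n u(\gamma_j,z_j):
\gamma\in\Gamma\setminus\{1\}\text{ is unipotent and fixes }c(z)\Bigr\}.
\]
This function is $\Gamma$-invariant, and $\phi<T^n$.

To compute $\phi$ near a given point, move $c(z)$ to $\infty$ by an element of $\SL_2(F)$. The elements in the infimum become translations by numbers $\lambda\in F^\times$ with bounded denominators. So locally
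\[
\phi(z)=\frac{\inf_\lambda|\Nm(\lambda)|}{\prod_j\operatorname{Im}z_j},
\]
and the numerator is a positive constant. Thus $\log\phi$ descends to a smooth, strictly plurisubharmonic function on the thin part of $X$, and it is bounded above.

Suppose that all points of $C$ are thin. The normalization of $C$ is a compact Riemann surface with finitely many points removed. The pullback of $\log\phi$ is subharmonic and bounded above. It therefore extends subharmonically across the punctures, and is constant by the maximum principle. But its Laplacian is positive at every smooth point of $C$, a contradiction.
\end{proof}

\begin{proposition}\label{poincare}
Let $0<\tau<\mu$. For every sufficiently large multiple $k$ of $e$, the space $H^0(X^*,A_k)$ generates $\lfloor\tau k\rfloor$-jets at all thick points of $X$.
\end{proposition}

\begin{proof}
Put $s=\lfloor\tau k\rfloor$. Identify $\Hu^n$ with the unit polydisc $\D^n$, factor by factor, so that the origin lies over the given thick point. The product of the hyperbolic discs of radius $r$ about $0$ is
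\[
\Omega=\{w:|w_j|^2<\rho\text{ for all }j\},\qquad
\rho=\tanh^2(r/2)=\frac{\mu}{\mu+2}.
\]
By thickness, the translates $\gamma\Omega$ are pairwise disjoint. Let $d\nu$ be Lebesgue measure multiplied by $\prod_j(1-|w_j|^2)^{k-2}$, and set
\[
m_\alpha=\int_\Omega|w^\alpha|\,d\nu,\qquad
m'_\alpha=\int_{\D^n\setminus\Omega}|w^\alpha|\,d\nu .
\]
These numbers do not depend on the thick point.

We first check that, for large $k$,
\begin{equation}\label{mass}
\sum_{|\alpha|\le s}m'_\alpha/m_\alpha<1 .
\end{equation}
In one variable, with $t=|w|^2$, the ratio $m'_\alpha/m_\alpha$ is
\[
\int_\rho^1t^{\alpha/2}(1-t)^{k-2}\,dt\Big/\int_0^\rho t^{\alpha/2}(1-t)^{k-2}\,dt .
\]
It increases with $\alpha$, as one sees on dividing both integrals by $\rho^{\alpha/2}$. At $\alpha=\tau k$ the integrand is $t^\tau\psi(t)^{k-2}$, where $\psi(t)=t^{\tau/2}(1-t)$. The function $\psi$ is strictly decreasing on $[\tau/(\tau+2),1]$, and $\tau/(\tau+2)<\rho$. Hence the ratio is exponentially small in $k$, uniformly for $\alpha\le\tau k$. The same holds in $n$ variables, because $1+m'_\alpha/m_\alpha$ is the product of its one-variable analogues. The sum in \eqref{mass} has $O(k^n)$ terms, so \eqref{mass} follows.

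For a polynomial $f$, consider the Poincar\'e series
\[
Pf=\sum_{\gamma\in\Gamma}(f\circ\gamma)\,J_\gamma^k,
\]
where $J_\gamma$ is the Jacobian determinant of $\gamma$ on $\D^n$. The identity $1-|\gamma_jw_j|^2=|\gamma_j'(w_j)|(1-|w_j|^2)$ gives
\begin{equation}\label{unfold}
\int_E|f\circ\gamma|\,|J_\gamma|^k\,d\nu=\int_{\gamma E}|f|\,d\nu
\end{equation}
for every measurable set $E$. Summing over $\gamma$, with $E$ disjoint from its translates, shows that the series converges locally in $L^1$, hence locally uniformly. It also shows that $|Pf|\,d\nu$ has finite integral over a fundamental domain. By Lemma~\ref{extend}, $Pf\cdot(dw_1\wedge\dots\wedge dw_n)^k$ is a section of $A_k$.

It remains to see that the endomorphism
\[
f\longmapsto(\text{the $s$-jet of $Pf$ at $0$})
\]
of the space of polynomials of degree at most $s$ is surjective, or equivalently injective. Let $f=\sum a_\alpha w^\alpha$ be in its kernel. For $|\alpha|\le s$, the coefficient of $w^\alpha$ in $f-Pf$ is then $a_\alpha$. Apply Cauchy's formula on each torus $\{|w_j|=r_j\}$ in $\Omega$, and then \eqref{unfold} to the terms with $\gamma\ne1$. This gives
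\[
|a_\alpha|\,m_\alpha\le\int_\Omega|f-Pf|\,d\nu
\le\int_{\D^n\setminus\Omega}|f|\,d\nu
\le\sum_{|\beta|\le s}|a_\beta|\,m_\beta\cdot\frac{m'_\beta}{m_\beta}.
\]
Choose $\alpha$ with $|a_\alpha|m_\alpha$ maximal. By \eqref{mass}, this maximum is zero, so $f=0$.
\end{proof}

\begin{theorem}\label{jets}
Let $0<\tau<\mu$. For every sufficiently large multiple $k$ of $e$, the space $H^0(X^*,A_k)$ generates $\lfloor\tau k\rfloor$-jets at all but finitely many points of $X$.
\end{theorem}

\begin{proof}
The locus in $X$ where the evaluation map from $H^0(X^*,A_k)$ to the jet bundle is not surjective is Zariski closed. By Proposition~\ref{poincare} it contains no thick point. By Proposition~\ref{thick} it then contains no curve, so it is finite.
\end{proof}

\begin{remark}[\textbf{Degrees of subvarieties}]\label{degree}
Although we do not need it, the degree bound of \cite[Theorem~3.5]{Mem26} follows at once. Let $Z\subset\overline X$ be a subvariety of dimension $m\ge1$ that meets $X$. It contains a thick point $x$, and Proposition~\ref{poincare} gives $h^0(\pi(Z),A_k)\ge\dim\cO_{Z,x}/\mathfrak m_x^{\lfloor\tau k\rfloor+1}$. Comparing leading terms in $k$ and letting $\tau\to\mu$, we obtain $L^m\cdot Z\ge\mu^m=2^m\sinh^{2m}(r/2)$.
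\end{remark}

\section{Sparsity of rational points}\label{sparsity}

Let $K\subset\C$ be a number field of degree $d$, and let $H$ be the absolute multiplicative height on $\Proj^N$. If the coordinates of $x\in\Proj^N(K)$ generate the fractional ideal $\mathfrak b$, then
\[
H(x)^d=\Nm(\mathfrak b)^{-1}\prod_{\iota:K\to\C}\max_i|\iota x_i| .
\]
By Minkowski's theorem there is a nonzero $\xi\in\mathfrak b^{-1}$ with $|\iota\xi|\le c_0H(x)/\max_i|\iota x_i|$ for all $\iota$, where $c_0$ depends only on $K$. Rescaling by $\xi$, we fix for every $x$ coordinates such that
\begin{equation}\label{coords}
x_i\in\cO_K,\qquad|\iota x_i|\le c_0H(x)\quad\text{for all $i$ and $\iota$}.
\end{equation}

\begin{theorem}\label{count}
Let $Y\subset\Proj^N_K$ be a closed subvariety of dimension $n$, and let $s\ge1$. Let $U\subset Y(K)$ be the set of points at which the linear forms generate $s$-jets on $Y_\C$. Then, for every $\epsilon>0$,
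\[
\#\{x\in U:H(x)\le B\}\ll_{Y,K,s,\epsilon}B^{2nd/s+\epsilon}.
\]
\end{theorem}

We begin by writing the jet condition in coordinates. By symmetry, it is enough to count points in the chart $x_0\ne0$, which has coordinates $t_i=x_i/x_0$. Let $f_1,\dots,f_l\in\cO_K[t]$ generate the ideal of $Y$ in $K[t]$. A point of $Y(K)$ with affine coordinates $a$ lies in $U$ exactly when the polynomials
\begin{equation}\label{span}
1,\quad v_1,\dots,v_N,\quad v^\alpha f_i(a+v)\qquad(|\alpha|\le s,\ 1\le i\le l)
\end{equation}
span $\C[v]/(v)^{s+1}$. This means that some minor of order $\binom{N+s}{s}$ of their coefficient matrix is nonzero. Each of these finitely many minors is a polynomial in $a$ with coefficients in $\cO_K$. We may therefore fix one of them, $\Phi$, and count the set
\[
U(B)=\{x\in Y(K):x_0\ne0,\ \Phi(t(x))\ne0,\ H(x)\le B\}.
\]

For a rational prime $p$, let $R=\cO_K\otimes\Z_{(p)}$. Call $p$ \emph{good} for $x$ if $x_0$ and $\Phi(t(x))$ are units of $R$. In that case $t(x)\in R^N$, and its class in $(R/p)^N$ is the \emph{reduction} of $x$.

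\begin{lemma}\label{class}
Let $0<\theta<1/2$. There are constants $M$ and $c$, depending only on $K$, $N$ and $\theta$, with the following property. If $p^{s\theta}\ge cB$, then among the points of $U(B)$ for which $p$ is good, fewer than $M$ have any given reduction.
\end{lemma}

\begin{proof}
Put $\kappa=1/(1-\theta)<2$. The product $\prod_{k=2}^M(1-\kappa/k)^{-1}$ is $O(M^\kappa)$, so we can fix $M$ with
\begin{equation}\label{M}
(N+1)\prod_{k=2}^M(1-\kappa/k)^{-1}<M^2/2 .
\end{equation}
The constant $c$ is chosen in Step 2. Suppose that $S$ is a set of $M$ such points with the same reduction, and put $q=p^s$. Let $V\subset R^S$ be the ring of functions on $S$ given by polynomials in $R[t]$. Let $V_k\subset V$ consist of those given by polynomials of degree at most $k$. It is a free $\Z_{(p)}$-module, of rank $h_k$ say. Then $h_1\le d(N+1)$, and $h_M=dM$ by interpolation.

\smallskip
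\emph{Step 1: $V$ and $V_k$ have the same image in $(R/q^k)^S$.}
Let $a=t(x)$ for one point $x\in S$, and let $I\subset V$ be the ideal generated by the functions $t_i-a_i$. All points of $S$ have the same reduction, so $I\subset pR^S$. Since $\Phi(a)$ is a unit, the polynomials \eqref{span} span $R[v]/(v)^{s+1}$ over $R$. Substituting $v=t-a$, and using that the $f_i$ vanish on $S$, we get $V=V_1+I^{s+1}$. In particular,
\[
I^j\subset(V_1\cap I^j)+I^{j+1}\qquad(0\le j\le s).
\]
Multiplying $k$ such inclusions gives $I^j\subset V_k+I^{j+1}$ for $0\le j\le sk$. Hence $V=V_k+I^{sk}$, and $I^{sk}\subset q^kR^S$.

\smallskip
\emph{Step 2: the size of this image.}
Denote the image by $G_k$, and write $\#G_k=q^{\ell_k}$, with $\ell_0=0$. We claim that, for $k\ge1$,
\begin{equation}\label{growth}
\ell_k-\ell_{k-1}\le h_k
\qquad\text{and}\qquad
\ell_k\ge(1-\theta)\,k\,h_k .
\end{equation}
By Step 1, the abelian group $G_k$ is generated by $h_k$ elements, and hence so is each of its subgroups. The kernel of the surjection $G_k\to G_{k-1}$ is killed by $q$, so its order is at most $q^{h_k}$. This is the first inequality.

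For the second, use a $\Z$-basis $(\omega_i)$ of $\cO_K$ to identify $\cO_K^S$ with $\Z^{dM}$. Let $W\subset\Z^{dM}$ be the subgroup generated by the vectors $(\omega_ix^\alpha)_{x\in S}$, where $x^\alpha$ runs over the monomials of degree $k$ in $x_0,\dots,x_N$. Then $W\otimes\Z_{(p)}=x_0^kV_k$, and $x_0$ is a unit of $R^S$. So $W$ has rank $h_k$, and its image in $(\Z/q^k)^{dM}$ is isomorphic to $G_k$.

By \eqref{coords}, the generators of $W$ have Euclidean length at most $(cB)^k$, for a constant $c$ depending only on $K$ and $M$. By hypothesis, this is at most $q^{\theta k}$. Choose $h_k$ generators and $h_k$ coordinates that give a nonzero determinant. By Hadamard's inequality, the projection of $W$ to these coordinates has index at most $q^{\theta kh_k}$ in $\Z^{h_k}$. Its image in $(\Z/q^k)^{h_k}$ thus has at least $q^{(1-\theta)kh_k}$ elements. This proves \eqref{growth}.

\smallskip
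\emph{Step 3: conclusion.}
Eliminating $h_k$ from \eqref{growth} gives $(1-\kappa/k)\,\ell_k\le\ell_{k-1}$. Also $\ell_1\le h_1\le d(N+1)$. Therefore
\[
\frac{dM^2}{2}\le(1-\theta)Mh_M\le\ell_M\le d(N+1)\prod_{k=2}^M(1-\kappa/k)^{-1},
\]
which contradicts \eqref{M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Fix $0<\theta<1/2$, let $B$ be large, and put $Q=(cB)^{1/(s\theta)}$. For $x\in U(B)$, both $x_0$ and $x_0^{\deg\Phi}\Phi(t(x))$ are nonzero elements of $\cO_K$. By \eqref{coords}, the norm of their product has absolute value at most $Q^J$, for an integer $J$ independent of $x$ and $B$. One of the first $J$ primes greater than $Q$ therefore does not divide this norm, and is good for $x$. By Bertrand's postulate, these primes are at most $2^JQ$.

Each such prime $p$ allows only $O(p^{nd})$ reductions. Indeed, by Noether normalization there are $y_1,\dots,y_n\in K[t]$ such that each $t_i$ satisfies, on $Y$, a monic equation over $K[y_1,\dots,y_n]$. For large $p$, all coefficients involved lie in $R$, and $R/p$ is a product of at most $d$ fields. There are at most $p^{nd}$ values of $y$ modulo $p$, and each leaves boundedly many possibilities for $t$ modulo $p$.

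Lemma~\ref{class} now gives $\#U(B)\ll Q^{nd}\ll B^{nd/(s\theta)}$. Take $\theta$ close to $1/2$.
\end{proof}

\subsection*{Arithmetic model}
Let $\eta$ be prime to $\Delta_F$. As in \cite[\S5]{Mem26}, we give $X\subset X^*$ their canonical models over $\Q$, and take the very ample bundle $A$ of \S\ref{bundle} to be defined over $\Q$; see \cite{DT,Pin}. If $H_A$ is the height given by a projective embedding attached to $A$, then $H_L=H_A^{1/e}$ by definition. The coprimality hypothesis plays no further part.

\subsection*{Counting result}

\begin{theorem}\label{main}
Let $\eta$ be prime to $\Delta_F$, with $|\Nm(\eta)|>4^n$, and let $K$ be a number field of degree $d$. Then
\[
\limsup_{B\to\infty}\frac{\log\max\{1,N_{\eta,K}(B)\}}{\log B}\le\frac{2nd}{\mu}.
\]
If $|\Nm(\eta)|\ge5^n$, then $2nd/\mu\le4\sqrt5\,nd/T\le\sqrt5\,n(n+3)d/T$, where $T=|\Nm(\eta)|^{1/(2n)}$.
\end{theorem}

\begin{proof}
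Fix $0<\tau<\mu$, take $k$ as in Theorem~\ref{jets}, and put $s=\lfloor\tau k\rfloor\ge1$. Embed $X^*$ in $\Proj^N_\Q$ by a basis of $H^0(X^*,A_k)$. The height of this embedding is at most a constant times $H_L^k$. The linear forms generate $s$-jets at all but finitely many points of $X$. Theorem~\ref{count} therefore gives
\[
N_{\eta,K}(B)\ll B^{k(2nd/s+\epsilon)}
\]
for every $\epsilon>0$. So the limit superior is at most $2ndk/\lfloor\tau k\rfloor$. Letting $k\to\infty$ and then $\tau\to\mu$ proves the first assertion.

Finally, $\mu/T=\sqrt{1/4+T^{-2}}-T^{-1}$ increases with $T$, and equals $1/(2\sqrt5)$ at $T=\sqrt5$. Since $4\le n+3$, the second assertion follows.
\end{proof}

\end{document}
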